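\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defeq}{\stackrel{\scriptscriptstyle\textup{def}}{=}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Proof of Anomalous Dissipation for Passive Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drivas, Elgindi, Iyer and Jeong constructed an incompressible flow, smooth before a final time and of class $L^1_tC^\alpha_x$, that removes a fixed fraction of the energy of every scalar close to a harmonic, however small the diffusivity.
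We give a short, self-contained proof of their theorem, with one velocity field for all $\alpha<1$ and with numerical constants.
The flow alternates shears that bring most pairs of particles with a certain initial separation together at the final time.
One energy estimate, applied to the increment of the scalar across these pairs, then bounds the dissipation from below for all diffusivities at once.
The inviscid equation is never used.
\end{abstract}

\section{Introduction}

Let $u$ be a divergence free velocity field on $\T^d=(\R/2\pi\Z)^d$.
A passive scalar with diffusivity $\kappa>0$ evolves according to
\begin{equation}\label{e:ad}
  \partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa\,,
  \qquad \theta^\kappa(0)=\theta_0\,.
\end{equation}
By the energy identity, its dissipation up to time $T$ satisfies
\begin{equation}\label{e:D}
  D_\kappa(\theta_0)\defeq\kappa\int_0^T\abs{\nabla\theta^\kappa}_{L^2}^2\rmd t
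  \le\frac12\abs{\theta_0}_{L^2}^2\,.
\end{equation}
One speaks of \emph{anomalous dissipation} when $D_\kappa(\theta_0)$ stays away from zero as $\kappa\to0$.
This is expected of turbulent flows and is impossible for Lipschitz ones.
The first deterministic example is due to Drivas, Elgindi, Iyer and Jeong~\cite{DEIJ}.
The purpose of this paper is to prove their theorem by a shorter and more elementary argument.

\subsection{Main Results}

Let $\Psi$ be the set of non-constant functions on $\T^d$ of the form $f_1(Mx_1)f_2(Lx_2)$, where $f_1,f_2\in\{\sin,\cos\}$ and $M,L\ge0$ are integers.

\begin{theorem}[Uniform rate near harmonics]\label{t:main}
  For every $T>0$ and $d\ge2$ there is a divergence free velocity field $u$, with
  \begin{equation}\label{e:reg}
    u\in C^\infty([0,T)\times\T^d)\cap L^\infty([0,T];C^\alpha(\T^d))
    \qquad\text{for all }\alpha\in[0,1)\,,
  \end{equation}
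  that has the following property.
  If $\theta_0\in L^2(\T^d)$ satisfies $\abs{\theta_0-\lambda\psi}_{L^2}\le10^{-5}\abs{\theta_0}_{L^2}$ for some $\lambda>0$ and $\psi\in\Psi$, then
  \begin{equation*}
    \kappa\int_0^T\abs{\nabla\theta^\kappa}_{L^2}^2\rmd t\ge10^{-10}\abs{\theta_0}_{L^2}^2
    \qquad\text{for all }\kappa>0\,.
  \end{equation*}
\end{theorem}

A field satisfying~\eqref{e:reg} is bounded and belongs to $L^1([0,T];C^\alpha(\T^d))$, so Theorem~\ref{t:main} contains the main result of~\cite{DEIJ}, their Theorem~1.
Changing one parameter in the construction also gives their Theorem~2, with $H^1$ in place of $H^2$.

\begin{theorem}[Arbitrary data]\label{t:data}
  Let $T>0$ and $d\ge2$, and let $\theta_0\in H^1(\T^d)$ have mean zero.
  Then there are a divergence free $u$ satisfying~\eqref{e:reg} and a constant $\chi>0$, both depending on $\theta_0$, such that $D_\kappa(\theta_0)\ge\chi\abs{\theta_0}_{L^2}^2$ for all $\kappa>0$.
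\end{theorem}

\subsection{A Two-Point Criterion for Anomalous Dissipation}

Suppose that, for most $x$, the flow keeps the particles starting from $x$ and $x+h(0)$ at one and the same separation $h(t)$, and that $h(t)\to0$ as $t\to T$.
The scalar must then lose its initial increment across these pairs, and only diffusion can remove it.
To make this quantitative we measure increments with the function
\begin{equation}\label{e:F}
  F(w)\defeq1-\cos w\,,
  \qquad\text{for which}\qquad
  0\le F(w)\le\min\{2,\tfrac12w^2\}\,,\quad \abs{F'}\le1\,,\quad\abs{F''}\le1\,.
\end{equation}
Here and below, $\T^d$ carries Lebesgue measure normalized to have total mass one.

\begin{proposition}\label{p:crit}
  Let $u\in C^\infty([0,T)\times\T^d)$ be divergence free.
  Let $0=t_1<t_2<\cdots$ converge to $T$, put $I_n=[t_n,t_{n+1}]$, and let $r_n>0$ satisfy $r_n^2/\abs{I_n}\to0$.
  Suppose that $h\colon[0,T)\to\R^d$ and $\varphi_n\colon\T^d\to[0,1]$ are smooth, and that for all $n\ge1$ and $t\in I_n$,
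  \begin{enumerate}
    \item[\textup{(i)}] $u(t,x+h(t))-u(t,x)=h'(t)$ whenever $\varphi_n(x)\ne0$;
    \item[\textup{(ii)}] $u(t)\cdot\nabla\varphi_n=0$;
    \item[\textup{(iii)}] $\abs{h(t)}\le r_n$ and $\abs{\Delta\varphi_n}_{L^\infty}\le r_n^{-2}$.
  \end{enumerate}
  Then for every $\theta_0\in L^2(\T^d)$ and every $\kappa>0$,
  \begin{equation}\label{e:crit}
    \int F\bigl(\theta_0(x+h(0))-\theta_0(x)\bigr)\rmd x
    \le2\sum_{n\ge1}\int(1-\varphi_n)\rmd x+5D_\kappa(\theta_0)\,.
  \end{equation}
\end{proposition}

The diffusivity appears in~\eqref{e:crit} only through $D_\kappa$.
Anomalous dissipation therefore follows as soon as the left side exceeds the first term on the right, which accounts for the pairs discarded by the cutoffs.

\subsection{Connections with Earlier Work}

The proof in~\cite{DEIJ} compares $\theta^\kappa$ with the inviscid solution.
It needs a lower bound on the growth of the inviscid $H^1$ norm, together with matching upper bounds in $W^{1,\infty}$ and $H^2$.
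Elgindi and Liss~\cite{EL} refined this method, using fractional Sobolev norms, and obtained one field for all smooth data and all $\alpha<1$, with a rate that depends on the data.
Colombo, Crippa and Sorella~\cite{CCS} combine a chessboard mixing flow with estimates on stochastic trajectories, and Armstrong and Vicol~\cite{AV} use iterated homogenization.
Hess-Childs and Rowan~\cite{HR} obtain total dissipation uniformly over all data, with a field that is singular at infinitely many times and is built from the mixing flows of~\cite{ACM}.

Among shear constructions, the closest to ours is that of Liss, Luan and Tan~\cite{LLT}, which reaches every concave non-Osgood modulus of continuity.
They too work directly with $\kappa>0$, and use shears of fixed strength and dyadic frequency, modeled on alternating Couette flows.
Their proof follows Fourier mass through a sequence of cones, and controls the leakage by a choice of phases that depends on the datum.
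Each of these later papers obtains conclusions that we do not.
For the theorems of~\cite{DEIJ}, however, Proposition~\ref{p:crit} removes the need for estimates on norm growth, mixing or frequency transfer, and for any choice of a time or scale depending on $\kappa$.

Several of our ingredients are borrowed.
Alternating shears go back to Pierrehumbert~\cite{P}, and sawtooth shears whose frequency blows up in finite time come from~\cite{DEIJ}.
Dyadic frequencies with polynomially small time steps are used in~\cite{EL}.
We make the teeth one-sided, so that off thin strips the flow acts on separations as a hyperbolic toral automorphism does; dissipation by such maps was studied in~\cite{FW}.
The link between dissipation and pairs of trajectories is the fluctuation--dissipation relation of Drivas and Eyink~\cite{DE}, versions of which give anomalous dissipation in~\cite{JS,FM}.
Pairs brought together by a shear also appear in the coupling proof of enhanced dissipation in~\cite{GLM}.
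Finally, applying a nonlinear function to an increment is in the spirit of Kru\v{z}kov's doubling of variables~\cite{K}.
No result from these papers is used below.

\subsection{Notation and Plan of the Paper}

Scalars are real valued, and integrals in $x$ are over $\T^d$.
We write $e_1,\dots,e_d$ for the coordinate vectors and $\hat f(k)=\int f(x)\exp(-ik\cdot x)\rmd x$, so that $\abs{f}_{L^2}^2=\sum_k\abs{\hat f(k)}^2$.
Besides~\eqref{e:D}, we use only the standard fact that, for $u$ smooth on $[0,T)\times\T^d$, the solution of~\eqref{e:ad} lies in $C([0,T);L^2)$ and is smooth for $0<t<T$.

Proposition~\ref{p:crit} is proved in \S\ref{s:crit}.
The velocity field and the proofs of both theorems are in \S\ref{s:ex}, and \S\ref{s:disc} comments on other initial data.

\section{Proof of the Criterion}\label{s:crit}

\begin{proof}[Proof of Proposition~\ref{p:crit}]
  Fix $\kappa>0$, write $\theta=\theta^\kappa$, and set
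  \begin{equation*}
    w(t,x)\defeq\theta(t,x+h(t))-\theta(t,x)\,,
    \qquad
    G(t)\defeq\int F(w(t,x))\rmd x\,.
  \end{equation*}
  Then $w\in C([0,T);L^2)$, and $G(0)$ is the left side of~\eqref{e:crit}.
  For $t$ in the interior of $I_n$, \eqref{e:F} and~(iii) give
  \begin{equation}\label{e:w}
    G(t)\le\tfrac12\abs{w}_{L^2}^2\le\tfrac12r_n^2\abs{\nabla\theta}_{L^2}^2\,,
    \qquad\text{while}\qquad
    \abs{\nabla w}_{L^2}^2\le4\abs{\nabla\theta}_{L^2}^2\,.
  \end{equation}

  The translate $\theta(t,x+h(t))$ solves the advection-diffusion equation with drift $u(t,x+h(t))-h'(t)$.
  By~(i), this drift equals $u(t,x)$ wherever $\varphi_n\ne0$.
  At such points $(\partial_t+u\cdot\nabla-\kappa\Delta)w=0$, and hence
  \begin{equation*}
    (\partial_t+u\cdot\nabla-\kappa\Delta)F(w)=-\kappa F''(w)\abs{\nabla w}^2\,.
  \end{equation*}
  Multiply by $\varphi_n$ and integrate by parts.
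  The transport term vanishes by~(ii), and we obtain
  \begin{equation}\label{e:key}
    \frac{\mathrm d}{\mathrm dt}\int\varphi_nF(w)\rmd x
    =\kappa\int F(w)\Delta\varphi_n\rmd x-\kappa\int\varphi_nF''(w)\abs{\nabla w}^2\rmd x
    \ge-5\kappa\abs{\nabla\theta}_{L^2}^2\,,
  \end{equation}
  where the inequality follows from $\abs{\Delta\varphi_n}\le r_n^{-2}$, $\abs{F''}\le1$ and~\eqref{e:w}.

  Since $0\le F\le2$, the integral $\int\varphi_nF(w)\rmd x$ lies between $G-2\int(1-\varphi_n)\rmd x$ and $G$.
  Integrating~\eqref{e:key} in time thus gives
  \begin{equation*}
    G(t_n)\le G(t)+2\int(1-\varphi_n)\rmd x+5\kappa\int_{t_n}^t\abs{\nabla\theta}_{L^2}^2\rmd t'
    \qquad\text{for }t\in I_n\,.
  \end{equation*}
  Adding these inequalities over consecutive intervals, we find
  \begin{equation*}
    G(0)\le G(t)+2\sum_{n\ge1}\int(1-\varphi_n)\rmd x+5D_\kappa(\theta_0)
    \qquad\text{for all }t<T\,.
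  \end{equation*}
  It remains to see that $\inf_{t<T}G(t)=0$.
  By~\eqref{e:w}, the average of $G$ over $I_n$ is at most $r_n^2D_\kappa(\theta_0)/(2\kappa\abs{I_n})$.
  As $\kappa$ is fixed, this tends to zero when $n\to\infty$.
\end{proof}

\section{Construction of the Velocity Field}\label{s:ex}

Fix $\delta\in(0,\frac12]$.
For $n\ge1$ let
\begin{equation*}
  t_n=T\Bigl(1-\frac1n\Bigr)\,,\qquad
  \ell_n=2\pi\,2^{-n}\,,\qquad
  r_n=\frac{\delta\,2^{-n}}{n^2}\,,\qquad
  v_n=\begin{cases}e_1&n\text{ odd},\\ e_2&n\text{ even}.\end{cases}
\end{equation*}
The interval $I_n=[t_n,t_{n+1}]$ has length $T/(n(n+1))$, so $r_n^2/\abs{I_n}\to0$.

Take the $\ell_n$-periodic sawtooth that equals $z$ on $[0,\ell_n)$, and let $S_n$ be its convolution with a standard mollifier supported in $[-r_n,r_n]$.
Then $0\le S_n\le\ell_n$, $\abs{S_n'}\le C\ell_n/r_n$, and
\begin{equation}\label{e:slope}
  S_n'(z)=1\qquad\text{whenever }\dist(z,\ell_n\Z)\ge r_n\,.
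\end{equation}
Choose a smooth $a_n\colon I_n\to[0,1]$, equal to $0$ near $t_n$ and to $1$ near $t_{n+1}$, with $\abs{a_n'}\le2/\abs{I_n}$.
Define $u(T)=0$ and
\begin{equation}\label{e:u}
  u(t,x)\defeq-4a_n'(t)\,S_n(x\cdot v_{n+1})\,v_n\qquad\text{for }t\in I_n\,.
\end{equation}
At each time this is a shear, so it is divergence free.
It vanishes near every $t_n$, so it is smooth on $[0,T)\times\T^d$.
On $I_n$ we have $\abs{u}\le Cn^22^{-n}$ and $\abs{\nabla u}\le Cn^4$, where $C$ depends on $T$ and $\delta$.
By interpolation, $\abs{u(t)}_{C^\alpha}\le Cn^42^{-(1-\alpha)n}$ on $I_n$, which proves~\eqref{e:reg}.

\subsection{The Dissipation Bound}

Let $q=\sqrt5-2$, so that $1-4q=q^2$ and $\frac15<q<\frac14$.
The direction contracted by the shears is
\begin{equation*}
  \xi\defeq e_1+qe_2\,.
\end{equation*}

\begin{lemma}\label{l:bound}
  For the field~\eqref{e:u}, and for all $\theta_0\in L^2(\T^d)$, $\kappa>0$ and $0<s\le\delta/16$,
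  \begin{equation*}
    \int F\bigl(\theta_0(x+s\xi)-\theta_0(x)\bigr)\rmd x\le6\delta+5D_\kappa(\theta_0)\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  We check the hypotheses of Proposition~\ref{p:crit}.
  \medskip

  \emph{The separation:}
  For $t\in I_n$ put
  \begin{equation*}
    h(t)\defeq sq^{n-1}\bigl((1-4q\,a_n(t))\,v_n+q\,v_{n+1}\bigr)\,.
  \end{equation*}
  Since $1-4q=q^2$ and $v_n=v_{n+2}$, near $t_{n+1}$ this equals $sq^n(v_{n+1}+qv_{n+2})$, as does the formula on $I_{n+1}$.
  So $h$ is smooth on $[0,T)$, with $h(0)=s\xi$.
  On $I_n$, using $n^2\le2^{n+1}$, we have
  \begin{equation}\label{e:h}
    h'=-4a_n'\,(h\cdot v_{n+1})\,v_n
    \qquad\text{and}\qquad
    \abs{h}\le2sq^{n-1}\le\tfrac12\delta\,4^{-n}\le r_n\,.
  \end{equation}

  \emph{The cutoffs:}
  Fix a smooth $\eta\colon\R\to[0,1]$ with $\eta=0$ on $(-\infty,2]$, $\eta=1$ on $[5,\infty)$ and $\abs{\eta''}\le1$.
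  (Two parabolic arcs with second derivatives $\pm1$ rise from $0$ to $1$ over a length $2$, which leaves room to mollify.)
  Set
  \begin{equation*}
    \varphi_n(x)\defeq\eta\bigl(\dist(x\cdot v_{n+1},\ell_n\Z)/r_n\bigr)\,.
  \end{equation*}
  This is smooth because $10r_n<\ell_n$, and $\abs{\Delta\varphi_n}\le r_n^{-2}$.
  Together with~\eqref{e:h}, this gives~(iii).
  Condition~(ii) holds because $\varphi_n$ is constant in the direction $v_n$.

  For~(i), suppose $\varphi_n(x)\ne0$.
  Then $z=x\cdot v_{n+1}$ is at distance more than $2r_n$ from $\ell_n\Z$.
  As $\abs{h}\le r_n$, \eqref{e:slope} gives $S_n(z+h\cdot v_{n+1})-S_n(z)=h\cdot v_{n+1}$, and~(i) follows from~\eqref{e:u} and~\eqref{e:h}.
  Lastly,
  \begin{equation*}
    2\sum_{n\ge1}\int(1-\varphi_n)\rmd x
    \le2\sum_{n\ge1}\frac{10r_n}{\ell_n}
    =\frac{10\delta}{\pi}\sum_{n\ge1}\frac1{n^2}\le6\delta\,.\qedhere
  \end{equation*}
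\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $u$ be given by~\eqref{e:u} with $\delta=1/36$.
Consider first a harmonic $\psi\in\Psi$, and let $k=Me_1+Le_2\ne0$.
The Fourier support of $\psi$ consists of the at most four points $\pm Me_1\pm Le_2$, and its coefficients there have equal modulus.
Hence $\abs{\hat\psi(k)}\ge\frac12\abs{\psi}_{L^2}$.
Since $k\cdot\xi=M+qL>\frac15$, we may apply Lemma~\ref{l:bound} with
\begin{equation*}
  s\defeq\frac1{3000\,k\cdot\xi}<\frac1{600}<\frac\delta{16}\,.
\end{equation*}
The increment $g\defeq\psi(\cdot+s\xi)-\psi$ satisfies
\begin{equation*}
  \abs{g}_{L^2}\ge\abs{\hat g(k)}=\abs{\exp(i/3000)-1}\,\abs{\hat\psi(k)}\ge\sin(1/6000)\,\abs{\psi}_{L^2}\,.
\end{equation*}
Multiply $\psi$ by a constant so that $\abs{g}_{L^2}=1$.
As $g$ has at most four Fourier modes, the Cauchy--Schwarz inequality gives $\abs{g}_{L^\infty}\le2$, and so $F(g)\ge g^2/2-g^4/24\ge g^2/3$.
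Lemma~\ref{l:bound} now yields $\frac13\le\frac16+5D_\kappa(\psi)$, that is, $D_\kappa(\psi)\ge\frac1{30}\abs{g}_{L^2}^2$.
Consequently
\begin{equation}\label{e:harm}
  D_\kappa(\psi)^{1/2}\ge\frac{\sin(1/6000)}{\sqrt{30}}\,\abs{\psi}_{L^2}\ge3\varepsilon\abs{\psi}_{L^2}\,,
  \qquad\varepsilon\defeq10^{-5}\,.
\end{equation}
By homogeneity, \eqref{e:harm} holds for every multiple of $\psi$.

Now let $\abs{\theta_0-\lambda\psi}_{L^2}\le\varepsilon\abs{\theta_0}_{L^2}$.
Because~\eqref{e:ad} is linear, $D_\kappa^{1/2}$ is a seminorm, and by~\eqref{e:D} it is dominated by the $L^2$ norm.
Therefore
\begin{equation*}
  D_\kappa(\theta_0)^{1/2}
  \ge3\varepsilon\abs{\lambda\psi}_{L^2}-\abs{\theta_0-\lambda\psi}_{L^2}
  \ge\bigl(3\varepsilon(1-\varepsilon)-\varepsilon\bigr)\abs{\theta_0}_{L^2}
  \ge\varepsilon\abs{\theta_0}_{L^2}\,.
\end{equation*}
Squaring gives the theorem.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{t:data}}\label{s:data}

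We may assume $\theta_0\ne0$.
After permuting the coordinates, $\hat\theta_0(k)\ne0$ for some $k\in\Z^d$ with $k_1\ne0$.
Since $q$ is irrational, $k\cdot\xi\ne0$, so $g\defeq\xi\cdot\nabla\theta_0$ is a non-zero element of $L^2$.
As $F(Rg)/R^2\to g^2/2$ when $R\to0$, Fatou's lemma provides $R>0$ with
\begin{equation*}
  m\defeq\int F(Rg)\rmd x\in(0,2]\,.
\end{equation*}
Let $u$ be given by~\eqref{e:u} with any $\delta\in(0,m/12]$.
The difference quotients $(\theta_0(\cdot+s\xi)-\theta_0)/s$ converge to $g$ in $L^2$ as $s\to0$, and $F$ is Lipschitz.
We can therefore fix $s\in(0,\delta/16]$ such that
\begin{equation*}
  \int F\Bigl(\frac Rs\bigl(\theta_0(x+s\xi)-\theta_0(x)\bigr)\Bigr)\rmd x\ge\frac{3m}4\,.
\end{equation*}
Lemma~\ref{l:bound}, applied to $(R/s)\theta_0$, gives $\frac34m\le\frac12m+5(R/s)^2D_\kappa(\theta_0)$.
Thus $D_\kappa(\theta_0)\ge ms^2/(20R^2)$, and this positive number does not depend on $\kappa$.\hfill\qedsymbol

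\section{Discussion: Other Initial Data}\label{s:disc}

When $d=2$, the single field of Theorem~\ref{t:main} also produces anomalous dissipation for every non-constant real analytic $\theta_0$.
In that case the function $g$ of \S\ref{s:data} is analytic and not identically zero, so $g\ne0$ almost everywhere.
By dominated convergence,
\begin{equation*}
  \frac1{R_0}\int_0^{R_0}\!\!\int F(Rg)\rmd x\rmd R
  =\int\Bigl(1-\frac{\sin(R_0g)}{R_0g}\Bigr)\rmd x\longrightarrow1
  \qquad\text{as }R_0\to\infty\,.
\end{equation*}
Some $R$ therefore gives $m\ge\frac13$, and the argument of \S\ref{s:data} applies with $\delta=1/36$.

For fixed $\delta$, Lemma~\ref{l:bound} says nothing about data that vary only on a set of very small measure.
Smooth data of this kind are covered by the field of Elgindi and Liss~\cite{EL}, which suggests the following.

\begin{question}
  Let $d=2$ and fix $\delta$.
  Does the field~\eqref{e:u} satisfy $\inf_{\kappa>0}D_\kappa(\theta_0)>0$ for every non-constant $\theta_0\in H^1(\T^2)$?
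\end{question}

\begin{thebibliography}{DEIJ22}
\small

\bibitem[ACM19]{ACM}
G.~Alberti, G.~Crippa, and A.~L. Mazzucato.
Exponential self-similar mixing by incompressible flows.
\emph{J. Amer. Math. Soc.}, 32:445--490, 2019.

\bibitem[AV23]{AV}
S.~Armstrong and V.~Vicol.
Anomalous diffusion by fractal homogenization.
arXiv:2305.05048, 2023.

\bibitem[CCS23]{CCS}
M.~Colombo, G.~Crippa, and M.~Sorella.
Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence.
\emph{Ann. PDE}, 9:21, 2023.

\bibitem[DE17]{DE}
T.~D. Drivas and G.~L. Eyink.
A Lagrangian fluctuation--dissipation relation for scalar turbulence. Part~I. Flows with no bounding walls.
\emph{J. Fluid Mech.}, 829:153--189, 2017.

\bibitem[DEIJ22]{DEIJ}
T.~D. Drivas, T.~M. Elgindi, G.~Iyer, and I.-J. Jeong.
Anomalous dissipation in passive scalar transport.
\emph{Arch. Ration. Mech. Anal.}, 243:1151--1180, 2022. arXiv:1911.03271.

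\bibitem[EL24]{EL}
T.~M. Elgindi and K.~Liss.
Norm growth, non-uniqueness, and anomalous dissipation in passive scalars.
\emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2309.08576.

\bibitem[FM26]{FM}
C.~Fefferman and S.~Mayboroda.
Richardson dispersion and anomalous dissipation for the random velocity model with controlled sweeping.
arXiv:2611.07694, 2026.

\bibitem[FW03]{FW}
A.~Fannjiang and L.~Wo{\l}owski.
Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus.
\emph{J. Stat. Phys.}, 113:335--378, 2003.

\bibitem[GLM24]{GLM}
V.~Gardner, K.~L. Liss, and J.~C. Mattingly.
A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows.
arXiv:2410.05657, 2024.

\bibitem[HCR25]{HR}
E.~Hess-Childs and K.~Rowan.
A universal total anomalous dissipator.
arXiv:2501.18526, 2025.

\bibitem[JS24]{JS}
C.~J.~P. Johansson and M.~Sorella.
Anomalous dissipation via spontaneous stochasticity with a two-dimensional autonomous velocity field.
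arXiv:2409.03599, 2024.

\bibitem[Kru70]{K}
S.~N. Kru\v{z}kov.
First order quasilinear equations in several independent variables.
\emph{Mat. Sb.}, 81(123):228--255, 1970.

\bibitem[LLT26]{LLT}
K.~L. Liss, K.~Luan, and C.~Tan.
Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport.
arXiv:2611.24784, 2026.

\bibitem[Pie94]{P}
R.~T. Pierrehumbert.
Tracer microstructure in the large-eddy dominated regime.
\emph{Chaos Solitons Fractals}, 4:1091--1110, 1994.

\end{thebibliography}

\end{document}
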